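\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\rmi}{\mathrm i}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\renewcommand{\SS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfz}{\mathbf z}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Jet}{\mathcal J\!\mathrm{et}}
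\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Jets of families of holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a jet transversality theorem for families of holomorphic curves with totally real boundary condition. The relations may involve derivatives of any order along the curve and along the moduli space. The curves need only meet the perturbation domain at an injective point. It follows that, for a generic almost complex structure, evaluation maps have generic singularities in the sense of Thom, Boardman and Mather at all somewhere injective immersed curves. At every non-immersed curve this fails once there are enough marked points.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

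\section{Introduction}

A condition on finitely many derivatives of a holomorphic curve generically cuts out a manifold. A general theorem of this kind, which allows marked points on the boundary, is due to Zehmisch \cite{zehm}. The derivatives in that theorem are taken along the curve. Many natural conditions also involve derivatives along the moduli space, for instance that an evaluation map has a fold or a cusp. In this article we extend the theorem to such conditions, in all orders.

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let $L$ be a maximally totally real submanifold. Let $\JJ$ be the space of compatible almost complex structures that keep $L$ totally real and agree with a given one outside a relatively compact open set $O$, the {\bf perturbation domain}. Let $\Sigma$ be a compact Riemann surface, not necessarily connected, with possibly empty boundary $\Gamma$. A point $z$ is an {\bf injective point} of a map $u$ if $T_zu$ is injective and $u^{-1}(u(z))=\{z\}$. Denote by $\UU_J$ the space of $J$-holomorphic maps $u\co(\Sigma,\Gamma)\ra(M,L)$ for which each component of $\Sigma$ contains an injective point that is mapped into $O$. For generic $J$ this is a manifold.

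A {\bf $d$-parameter family} is a germ of a smooth map $t\mapsto u_t$ from $(\R^d,0)$ to $\UU_J$. It is {\bf effective} if there is no $v\neq0$ for which $\partial_vu_t|_{t=0}$ is tangent to $u_0$ along a whole component of $\Sigma$. Given $m_0$ interior and $m_1$ boundary marked points $z_a$, we take the $r$-jets of
\[(t,z)\longmapsto u_t(z)\]
at the points $(0,z_a)$. A {\bf holomorphic jet relation} is a submanifold of the space of all jets that satisfy the Cauchy-Riemann equation in $z$ and the boundary condition. It need not be closed, and it may depend on the jets of $J$ at the target points; see Definition \ref{def:rel}.

\begin{thm2}
Let $d\geq0$ and $r\geq1$, and let $\RR$ be a holomorphic jet relation of order $r$ for $d$-parameter families. For all $J$ in a residual subset of $\JJ$, the jets of effective families with marked points are transverse to $\RR$. In particular, the $r$-jets at $t=0$ of effective families in a class $A\in H_2(M,L)$, together with marked points at which $\RR$ is satisfied, form a smooth manifold of dimension
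\[
\binom{d+r}{d}\big(\mu(A)+n\chi(\Sigma)\big)+\|\bfm\|-\codim\RR .
\]
Here $\mu$ is the Maslov index and $\|\bfm\|=2m_0+m_1$.
\end{thm2}

Theorem \ref{thm:main} below also lets the complex structure of $\Sigma$ vary, and it covers generic families of almost complex structures.

For $d=0$ a family is a single curve and is always effective. A relation $R$ of multi-order $\mathbf t$ as in the main theorem of \cite{zehm} pulls back to a relation of codimension $n(\|\bfm\|+\|\mathbf t\|)-\dim R$, and we recover that theorem. Even this case is strengthened. For relations of positive order on surfaces with boundary, \cite{zehm} requires the whole curve to lie in the perturbation domain; see Theorems 4.4 and A.1 there. Here one injective point on each component suffices.

The main application concerns the evaluation map on the moduli space of unparametrized marked curves. We show in Section \ref{sec:ev} that, for generic $J$, its jet extension is transverse to any given contact invariant submanifold at all somewhere injective immersed curves. So its Thom-Boardman strata are manifolds of the expected dimension there, and in Mather's nice dimensions its germs are stable. The same holds for the projection of a parametrized moduli space to the parameter space.

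One would like to have these results for all families and all curves. Section \ref{sec:sing} shows that this is impossible for $n\geq2$. Transversality fails for some relation at \emph{every} ineffective family, and the statement on evaluation maps fails at \emph{every} non-immersed curve. Somewhere injectivity, in contrast, can be relaxed. In Section \ref{sec:covers} we treat regular branched covers whose marked points lie in distinct unbranched fibres. For closed curves with one marked point this includes all immersed curves.

Jets of single closed curves were studied by Barraud \cite{bar}, Shevchishin \cite{shev}, Cieliebak and Mohnke \cite{cm}, Oh and Zhu \cite{ohzhu} and Oh \cite{oh}. An equivariant version appears in \cite{hkty}. In the direction of the moduli space, first order information is given by Wendl's stratification according to the dimensions of kernels \cite{wendl}; see also \cite{dw}. Particular Taylor coefficients of higher order were shown to be generically non-degenerate in \cite{shev,wel,ip,bs}. We know of no earlier statement for arbitrary order and corank. A model for it is the theorem of Klingenberg and Takens on closed geodesics \cite{kt}.

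The difficulty is that the curves of a family overlap in $M$, so they cannot be perturbed independently. We overcome it with Theorem \ref{thm:petri}, a Petri condition for all symmetric powers of the kernel of the normal Cauchy-Riemann operator. For the first power such a condition is due to Wendl \cite[Section 5]{wendl}. From his proof we take the reduction to leading terms and the idea of playing a quadratically growing rank against a linearly growing number of unknowns. The new step is an induction on the power, which tells us where to take the leading terms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tangencies of holomorphic families}

\subsection{Almost complex structures}

We work with parameters from now on. Let $L\subset M$ be an $n$-dimensional submanifold that is closed as a subset. Let $\Lambda$ be a manifold, and let $O\subset\Lambda\times M$ be open and relatively compact. We denote by $\JJ$ the space of smooth families $J=(J_\lambda)_{\lambda\in\Lambda}$ of compatible almost complex structures that make $L$ totally real and agree with one fixed such family outside $O$. It carries the $C^\infty$-topology. The Cayley transform identifies $\JJ$ with an open subset of a separable Fr\'echet space, cf.\ \cite[Section 3.1]{zehm}. A property is {\bf generic} if it holds on a countable intersection of open dense subsets. One may replace $\JJ$ by any open subset.

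Let $\TT$ be a manifold with a smooth map $\lambda\co\TT\ra\Lambda$ and a smooth family $(\rmi_\tau)_{\tau\in\TT}$ of complex structures on $\Sigma$. A {\bf curve} is a pair $(\tau,u)$, where $u\co(\Sigma,\Gamma)\ra(M,L)$ solves
\begin{equation}\label{eq:cr}
Tu+J_{\lambda(\tau)}(u)\circ Tu\circ\rmi_\tau=0 .
\end{equation}
It belongs to $\UU_J$ if each component of $\Sigma$ contains an injective point $z$ with $(\lambda(\tau),u(z))\in O$. In the introduction $\TT$ and $\Lambda$ were points.

The linearization of \eqref{eq:cr} is
\[
\bD(\sigma,\xi)=D\xi+(\partial_\sigma J)\circ Tu\circ\rmi+J\circ Tu\circ\partial_\sigma\rmi .
\]
Here $\sigma\in T_\tau\TT$, and $D$ is the usual real linear Cauchy-Riemann operator from sections of $(u^*TM,u^*TL)$ to $(0,1)$-forms. The curve is {\bf regular} if $\bD$ is onto.

\subsection{Definition}

Fix $d\geq0$, $r\geq1$ and $m=m_0+m_1$. The {\bf source space} $\SS$ consists of the tuples $\bfz=(z_1,\ldots,z_m)$ of distinct points, of which the first $m_0$ lie in $\Int\Sigma$ and the others in $\Gamma$. A {\bf holomorphic $r$-jet} consists of
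\begin{itemize}
\item a source $\bfz\in\SS$,
\item the $r$-jet at $0$ of a map $t\mapsto\tau_t$ from $\R^d$ to $\TT$, and
\item for each $a$, the $r$-jet at $(0,z_a)$ of a map $f_a\co\R^d\times(\Sigma,\Gamma)\ra(M,L)$.
\end{itemize}
We require that the left hand side of \eqref{eq:cr} for $(\tau_t,f_a(t,\cdot))$ has vanishing $(r-1)$-jet at $(0,z_a)$. The set of holomorphic $r$-jets is denoted by $Z_J$. For $d=0$ they are the jets of holomorphic germs, by \cite[Propositions 2.1 and 2.3]{zehm}.

\subsection{Differentiable structure}\label{sec:cauchy}

Choose smooth coordinates $(x,y)$ near each $z_a=(x_a,y_a)$, with $\Gamma=\{y=0\}$ at boundary points. Write $\partial_y=g_1\partial_x+g_2\rmi_\tau\partial_x$. Then \eqref{eq:cr} is equivalent to
\[f_y=\big(g_1+g_2J_{\lambda(\tau)}(f)\big)f_x .\]
Differentiation expresses each derivative of $f$ that involves $y$ by derivatives that involve $y$ fewer times, and it imposes no other condition. Hence $Z_J$ is a manifold. Local coordinates are given by $\bfz$, the jet of $\tau_t$, and the {\bf Cauchy data}. These are the $r$-jets of the maps $(t,x)\mapsto f_a(t,x,y_a)$, which take values in $M$ for interior points and in $L$ for boundary points.

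\subsection{Solutions along the boundary}

Fix a curve, a source, and $\rho\geq0$. Let $W_\rho$ be the direct sum over $a$ of the spaces of $\rho$-jets at $z_a$ of sections over the arc $\{y=y_a\}$. The sections take values in $u^*TM$ for interior points and in $u^*TL$ for boundary points. A section $\zeta$ of $(u^*TM,u^*TL)$ defines an element $[\zeta]_\rho\in W_\rho$.

Call a smooth form {\bf flat} if it vanishes to infinite order along $\Gamma$ and at all $z_a$. Cutting off shows that a flat form is a $C^\infty$-limit of forms with compact support in
\[\Sigma^\circ=\Int\Sigma\setminus\{z_1,\ldots,z_m\}.\]

\begin{lem}\label{lem:borel}
For every smooth $(0,1)$-form $f$ and every $w\in W_\rho$ there is a smooth section $\zeta$ of $(u^*TM,u^*TL)$ such that $[\zeta]_\rho=w$ and $D\zeta-f$ is flat. If $f=0$ and $w$ lies in the summand of $z_a$, then $\zeta$ can be supported in any given neighbourhood of $z_a$.
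\end{lem}

\begin{proof}
Choose a section of $u^*TL$ over $\Gamma$ with the prescribed jets. In collar coordinates the equation $D\zeta=f$ can be solved for $\zeta_y$, since $D$ is elliptic. It therefore determines sections $\partial_y^l\zeta|_\Gamma$, $l\geq1$, recursively. By Borel's lemma there is a smooth section with these normal derivatives, supported in an arbitrarily thin collar. Near an interior marked point argue in the same way along the arc, and cut off. If $f=0$, the recursion does not enlarge the support of the initial section.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Products of local solutions}

\subsection{Definition}

Let $u\co(\C,0)\ra M$ be a germ of a $J_\lambda$-holomorphic embedding with $(\lambda,u(0))\in O$. Put $E=u^*TM$, and let $\pi\co E\ra N$ be the quotient by the tangent bundle of $u$. We identify a $(0,1)$-form with its value on $\partial_x$, where $z=x+\sqrt{-1}\,y$. In a chart of $M$,
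\[D\xi=\xi_x+J(u)\xi_y+\big(\mathrm dJ(u)\xi\big)u_y .\]
Since $Du_x=Du_y=0$, the operator $D$ preserves the tangent bundle. So it induces a Cauchy-Riemann operator $D^N$ on $N$. Let $D^\dagger$ be the formal transpose of $D$ with respect to $\mathrm dx\,\mathrm dy$; it acts on the real dual $E^*$.

Denote by $\KK$ and $\KK^\dagger$ the spaces of germs at $0$ of solutions of $D^Ns=0$ and $D^\dagger\eta=0$. By {\bf unique continuation} \cite[Section 2.3]{ms}, a solution on a connected open set is determined by its Taylor series at one point. Tensor products are algebraic and over $\R$. Pointwise multiplication gives linear maps
\[
P_k\co\Sym^k\KK\otimes\KK^\dagger\lra
\big\{\text{Taylor series of sections of }\Sym^kN\otimes E^*\big\}.
\]

\begin{thm}\label{thm:petri}
There is a residual subset $\JJ_P\subset\JJ$ such that, for $J\in\JJ_P$, the map $P_k$ is injective for all $k\geq0$ and all germs $u$ as above.
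\end{thm}

The proof is given in Section \ref{sec:petriproof}. We will use the following form. Put $\tilde N=T_\lambda\Lambda\oplus N$, and write $s^\alpha=s_1^{\alpha_1}\cdots s_d^{\alpha_d}$ for symmetric products.

\begin{cor}\label{cor:petri}
Let $J\in\JJ_P$. Let $\tilde s_i=(\dot\lambda_i,s_i)$, $i=1,\ldots,d$, be linearly independent germs of sections of $\tilde N$, with $\dot\lambda_i$ constant. Assume that every linear combination with vanishing first entry lies in $\KK$. If $\eta_\alpha\in\KK^\dagger$ and $\sum_{|\alpha|=k}\tilde s^\alpha\otimes\eta_\alpha$ vanishes near $0$, then all $\eta_\alpha$ vanish.
\end{cor}

\begin{proof}
After a change of basis, $\dot\lambda_1,\ldots,\dot\lambda_e$ are linearly independent and the other $\dot\lambda_i$ vanish. There is a bundle automorphism of $\tilde N$ that is the identity on $N$ and takes $\tilde s_i$ to $(\dot\lambda_i,0)$ for $i\leq e$. After applying it, compare the coefficients of the monomials in $\dot\lambda_1,\ldots,\dot\lambda_e$. Each coefficient is a relation for $s_{e+1},\ldots,s_d\in\KK$, to which Theorem \ref{thm:petri} applies.
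\end{proof}

\subsection{Local perturbations}

\begin{lem}\label{lem:pert}
Let $u$ be a $J_\lambda$-holomorphic embedding of an open disc $U$ with $\{\lambda\}\times u(U)\subset O$. Let $h$ be a compactly supported section of $\mathrm{Hom}(\Sym^k\tilde N,E)$, where $k\geq0$. There is $Y\in T_J\JJ$ whose derivatives of order less than $k$ vanish along $\{\lambda\}\times u(U)$, and whose $k$-th derivative there satisfies
\[\nabla^kY(v_1,\ldots,v_k)\,u_y=h(v_1\cdots v_k),\qquad v_i\in\tilde N.\]
It can be supported in any neighbourhood of $\{\lambda\}\times u(\mathrm{supp}\,h)$.
\end{lem}

\begin{proof}
The infinitesimal compatible complex structures form a vector bundle over $\Lambda\times M$. Along $u$, the map $Y\mapsto Yu_y$ from this bundle to $E$ is onto \cite[Lemma 3.2.2]{ms}. Compose $h$ with a right inverse. This defines a section that is a homogeneous polynomial of degree $k$ on the fibres of a tubular neighbourhood. Divide it by $k!$ and cut off in the fibres.
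\end{proof}

\subsection{Proof of Theorem \ref{thm:petri}}\label{sec:petriproof}

{\bf Step 1: The residual set.}
Fix a chart of $M$ and integers $k,d,\ell\geq1$. Let $\EE_\ell$ be the bundle of $\ell$-jets of families of compatible almost complex structures, over the part of $O$ that lies over the chart. Let $X_\ell$ be the set of tuples of $\ell$-jets
\[\big(J;\,u,\xi_1,\ldots,\xi_d,(\eta_\alpha)_{|\alpha|=k}\big)\]
with the following properties. The first entry lies in $\EE_\ell$ over $(\lambda,u(0))$, the others are taken at $0\in\C$, and $u_x(0)\neq0$. Moreover, $u_x+J(u)u_y$, $D\xi_i$ and $D^\dagger\eta_\alpha$ have vanishing $(\ell-1)$-jets.

All these equations can be solved for the $y$-derivatives, as in Section \ref{sec:cauchy}. So $X_\ell$ is a transversely cut out manifold, and
\[\dim X_\ell-\dim\EE_\ell+\dim O\leq C\ell\]
for a positive integer $C$ that is independent of $\ell$.

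Embed $N$ in $\bigwedge^3\R^{2n}$ by $\pi\xi\mapsto\xi\wedge u_x\wedge u_y$. Then the $(\ell-1)$-jet of $\sum_\alpha(\pi\xi)^\alpha\otimes\eta_\alpha$ defines a smooth map $\Pi_\ell$ from $X_\ell$ to a vector space. Let $X_\ell'$ be the set of zeros of $\Pi_\ell$ at which its differential has rank greater than $C\ell$. It is covered by countably many small compact pieces of submanifolds of dimension less than $\dim\EE_\ell-\dim O$.

The set of $J$ for which the section $j^\ell J$ misses the image in $\EE_\ell$ of such a piece is open. It is dense by the usual proof of Thom's transversality theorem. Indeed, polynomials times a cut-off function supported in $O$ give a finite-dimensional deformation of $J$ whose $\ell$-jet map is a submersion over the piece. The parameters for which $j^\ell J$ meets the image of the piece then lie in the image of a manifold of smaller dimension.

Let $\JJ_P$ be the intersection of these open dense sets over all pieces, all $k,d,\ell$, and a countable atlas.

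{\bf Step 2: A minimal counterexample.}
Suppose that $J\in\JJ_P$ and that some $P_k$ is not injective for a germ $u$. Take $k$ minimal. Then $k\geq1$ by unique continuation, and $N\neq0$. Write a non-zero element of the kernel as $\sum_{|\alpha|=k}s^\alpha\otimes\eta_\alpha$, with $s_1,\ldots,s_d\in\KK$ linearly independent. From now on we identify germs with their Taylor series. Put
\[c_i=\sum_{|\alpha|=k}\alpha_i\,s^{\alpha-e_i}\otimes\eta_\alpha ,\]
where $e_i$ is the $i$-th unit vector and products are taken pointwise. For some $i$ this is the image under $P_{k-1}$ of a non-zero tensor. By minimality, \emph{not all of the series $c_i$ vanish}.

Trivialize $E$ as a complex bundle so that the tangent bundle is $\C\times\{0\}$. Then $E$, $N$ and $E^*$ are fixed real vector spaces with a complex structure $I$, the one on $E^*$ being the transpose. Each of $D$, $D^N$ and $-D^\dagger$ has the form $D_0+B$, where $D_0=\partial_x+I\partial_y$ and $B$ is of order zero.

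For each of these spaces $V$ write $V\otimes\C=V'\oplus V''$, where $I=\sqrt{-1}$ on $V'$ and $I=-\sqrt{-1}$ on $V''$. Thus $(E^*)'$ annihilates $E''$, and $(E^*)''$ annihilates $E'$. We have $D_0=2\partial_{\bar z}$ on $V'$ and $D_0=2\partial_z$ on $V''$. A real right inverse of $D_0$ is
\[
G_0(z^p\bar z^qv)=
\begin{cases}
z^p\bar z^{q+1}v/(2q+2),&v\in V',\\
z^{p+1}\bar z^qv/(2p+2),&v\in V''.
\end{cases}
\]
On formal power series, $\sum_{l\geq0}G_0(-BG_0)^l$ is a right inverse of $D_0+B$. Denote it by $G$ for $D$, and by $G^\dagger$ for $-D^\dagger$. Both differ from $G_0$ by operators that raise the order of vanishing by at least $2$.

The operator $G$ preserves $\C\times\{0\}$. So if $\hat\xi_i$ is any lift of $s_i$ to $E$, then $\xi_i=\hat\xi_i-GD\hat\xi_i$ is a formal solution of $D\xi_i=0$ with $\pi\xi_i=s_i$. The jets of $(J;u,\xi_i,\eta_\alpha)$ define a zero of $\Pi_\ell$ for every $\ell$. We will show that it lies in $X'_\ell$ for large $\ell$, which contradicts $J\in\JJ_P$.

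{\bf Step 3: Variations.}
Let $a$ be a polynomial in $x,y$ with values in $\mathrm{Hom}(N,E)$. Lemma \ref{lem:pert}, used for first derivatives, gives a variation of $J$ that vanishes along $u$ and changes $D$ by $a\pi$ near $0$. Together with
\[\delta u=0,\qquad\delta\xi_i=-G(as_i),\qquad\delta\eta_\alpha=G^\dagger(\eta_\alpha\circ a\pi)\]
it defines a tangent vector of $X_\ell$. The derivative of $\Pi_\ell$ in this direction is the $(\ell-1)$-jet of
\begin{equation}\label{eq:var}
H(a)=-\sum_i\pi G(as_i)\cdot c_i+\sum_\alpha s^\alpha\otimes G^\dagger(\eta_\alpha\circ a\pi).
\end{equation}
Here we suppress the embedding of $N$ in $\bigwedge^3\R^{2n}$, which is injective on jets. We may complexify $H$ without changing any rank.

{\bf Step 4: Leading terms.}
Consider the formal series
\[
K_1(w,z)=\sum_ic_i(w)\otimes s_i(z),\qquad
K_2(w,z)=\sum_\alpha s^\alpha(w)\otimes\eta_\alpha(z)
\]
in four real variables. We have $K_1\neq0$, because the $s_i$ are linearly independent and some $c_i$ is non-zero. Let $\nu$ be the lowest total degree that occurs in the pair $(K_1,K_2)$.

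The series $K_1$ and $K_2$ are annihilated by $D^N$ and $D^\dagger$, respectively, acting on $z$ and on the last factor. So their parts of degree $\nu$ are annihilated by $D_0$. The components of these parts with last factor in $N''$, respectively $(E^*)'$, therefore have the form
\[\sum_{l=0}^\nu\kappa_l(w)\,\bar z^l\qquad\text{and}\qquad\sum_{l=0}^\nu\theta_l(w)\,z^l .\]
Here $\kappa_l$ and $\theta_l$ are homogeneous polynomials of degree $\nu-l$ in $w,\bar w$. The other components are the complex conjugates of these. Hence not all $\kappa_l,\theta_l$ vanish.

Take $v\in E'$ and a linear form $\gamma$ on $N\otimes\C$ that vanishes on $N'$. Contract them with the last factors to get
\[
\Phi_l=z^{l+1}\,\theta_l(z)(v)\otimes(\gamma\circ\pi),\qquad
\Psi_l=\bar z^{l+1}\,\pi v\cdot\gamma\big(\kappa_l(z)\big).
\]
These are homogeneous polynomials of degree $\nu+1$ in $z,\bar z$. The symmetric algebra has no zero divisors, so we can choose $v$ and $\gamma$ such that not all $\Phi_l,\Psi_l$ vanish.

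Now put $a_{pq}=2z^p\bar z^q\,v\otimes\gamma$. The expression \eqref{eq:var} arises from $K_1$ and $K_2$ by applying the indicated operators in $z$, multiplying out, and setting $w=z$. Note that $a_{pq}s_i$ has values in $E'$, and that $\eta_\alpha\circ a_{pq}\pi$ has values in $(E^*)''$. The formula for $G_0$ gives
\begin{equation}\label{eq:lead}
H(a_{pq})=z^p\bar z^q\sum_{l=0}^\nu\Big(\frac{\Phi_l}{p+l+1}-\frac{\Psi_l}{q+l+1}\Big)
\end{equation}
up to terms of degree greater than $p+q+\nu+1$.

{\bf Step 5: The rank.}
The rational functions $1/(p+l+1)$ and $1/(q+l+1)$ of $(p,q)$ are linearly independent. So the sum in \eqref{eq:lead} is a non-zero polynomial in $z,\bar z$ whose coefficients are vector valued rational functions of $(p,q)$. Let $b$ be maximal such that the coefficient $g(p,q)$ of $z^b\bar z^{\nu+1-b}$ does not vanish identically.

Order the monomials by increasing degree, and within each degree by decreasing power of $z$. If $g(p,q)\neq0$, then the first monomial in $H(a_{pq})$ is $z^{p+b}\bar z^{q+\nu+1-b}$. These monomials are distinct. Hence the $(\ell-1)$-jets of the series $H(a_{pq})$ with
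\[p,q\geq0,\qquad p+q\leq\ell-\nu-2,\qquad g(p,q)\neq0\]
are linearly independent. The number of zeros of a fixed non-zero polynomial in $\{0,\ldots,\ell\}^2$ grows at most linearly in $\ell$. So the differential of $\Pi_\ell$ has rank at least $\ell^2/2-C'\ell$, with $C'$ independent of $\ell$. This exceeds $C\ell$ for large $\ell$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Transversality in the universal jet space}

\subsection{Universal relations}

In the definition of a holomorphic jet we can replace $J$ by independent $r$-jets of families of compatible almost complex structures, one at each {\bf target} $(\lambda(\tau_0),f_a(0,z_a))$. Adding these jets to the data gives the {\bf universal jet space} $\Jet$. It is a manifold by the argument of Section \ref{sec:cauchy}. Each $Z_J$ embeds in $\Jet$ by means of the jets of $J$.

\begin{defi}\label{def:rel}
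A {\bf holomorphic jet relation} is a submanifold $\RR\subset\Jet$ that is transverse to $Z_J$ for all $J\in\JJ$. We write $R_J=\RR\cap Z_J$.
\end{defi}

The condition says that $R_J$ is cut out transversely in $Z_J$. It holds if $\RR$ is locally defined without reference to $J$. It is the property of $J$-independent relations that is used in the proof of \cite[Proposition 3.5]{zehm}.

\subsection{Moduli spaces of families}\label{sec:moduli}

We use two standard facts; see \cite[Chapter 3, Appendices B and C]{ms}, \cite[Chapter 4]{lect} and \cite[Appendix A]{zehm}.
\begin{itemize}
\item[(a)] For generic $J$ all curves in $\UU_J$ are regular. The curves in a class $A$ then form a manifold of dimension $\mu(A)+n\chi(\Sigma)+\dim\TT$.
\item[(b)] Near a regular curve, the implicit function theorem parametrizes the solutions $(\tau,u,J)$ of \eqref{eq:cr} by a product $\Omega\times\VV$. Here $\Omega$ is a ball in $\ker\bD$, and $\VV\subset\JJ$ is open. The solutions depend smoothly on $\Omega$ and on finite-dimensional affine families in $\VV$, with all derivatives continuous on $\Omega\times\VV$.
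\end{itemize}
By second countability, countably many such charts cover all regular solutions.

Let $(\tau_t,u_t)$ be a $d$-parameter family through a regular curve $(\tau,u)$. Let $(\sigma_v,\xi_v)$ be its derivative at $0$ in the direction $v\in\R^d$. Over the immersed interior points of $u$ we get sections
\[\tilde s_v=\big(T\lambda(\sigma_v),\pi\xi_v\big)\]
of $\tilde N$. The family is {\bf effective} if, for $v\neq0$, the section $\tilde s_v$ does not vanish identically on any component of $\Sigma$. This is an open condition on the $1$-jet of the family.

If $T\lambda(\sigma_v)=0$, then $D\xi_v$ is tangent to $u$, so $D^N\pi\xi_v=0$. The immersed interior points of a component form a connected set, because critical points are isolated. Unique continuation therefore gives:
\begin{itemize}
\item[$(*)$] For an effective family, the germs of $\tilde s_i=\tilde s_{e_i}$, $i=1,\ldots,d$, at any immersed interior point satisfy the assumptions made on them in Corollary \ref{cor:petri}.
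\end{itemize}

Let $\FF_J$ be the manifold of $r$-jets at $0$ of effective families through regular curves in $\UU_J$. Taking $f_a(t,z)=u_t(z)$ defines the {\bf jet extension map}
\[j^r\co\FF_J\times\SS\lra Z_J .\]
In a chart as in (b) it extends to a map
\[F\co X\times\VV\lra\Jet,\qquad X=\{r\text{-jets at }0\text{ of maps }\R^d\ra\Omega\}\times\SS.\]

\subsection{The linear problem}

Fix $J\in\JJ_P$, an effective family through a regular curve $(\tau,u)\in\UU_J$, and a source $\bfz$. For $0\leq k\leq r$ let $\YY_k$ be the space of $Y\in T_J\JJ$ that vanish near the targets and whose derivatives of order less than $k$ vanish along $\{\lambda(\tau)\}\times u(\Sigma)$. For $Y\in\YY_k$ we have
\[
Y\big(\lambda(\tau_t),u_t\big)=\sum_{|\alpha|=k}t^\alpha Y_\alpha+\text{terms of higher order in }t .
\]
At immersed interior points, $Y_\alpha=\nabla^kY(\tilde s^\alpha)/\alpha!$.

\begin{prop}\label{prop:linear}
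Let smooth $(0,1)$-forms $f_\alpha$ and elements $w_\alpha\in W_{r-k}$ be given for $|\alpha|=k$. Then there are $Y\in\YY_k$ and smooth sections $\zeta_\alpha$ of $(u^*TM,u^*TL)$ with
\[D\zeta_\alpha+Y_\alpha\circ Tu\circ\rmi=f_\alpha,\qquad[\zeta_\alpha]_{r-k}=w_\alpha\qquad\text{for all }\alpha .\]
\end{prop}

\begin{proof}
By elliptic regularity it suffices to solve the equations for sections of class $W^{r+2,2}$ and forms of class $W^{r+1,2}$. Since $D$ is Fredholm, the operator defined by the left hand sides has closed image. Let $(\eta_\alpha,\psi_\alpha)_\alpha$ be a continuous linear form that annihilates the image. Taking $Y=0$ gives
\begin{equation}\label{eq:ann}
\langle\eta_\alpha,D\zeta\rangle+\psi_\alpha\big([\zeta]_{r-k}\big)=0
\qquad\text{for all }\zeta\text{ and }\alpha .
\end{equation}
So on $\Sigma^\circ$ the distribution $\eta_\alpha$ is smooth and solves $D^\dagger\eta_\alpha=0$.

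The set of injective points is open. Hence each component of $\Sigma^\circ$ contains a disc $U$ of injective points with $\{\lambda(\tau)\}\times u(U)\subset O$. For $h$ as in Lemma \ref{lem:pert}, choose $Y$ with support disjoint from $\{\lambda(\tau)\}\times u(\Sigma\setminus U)$. Then $Y\in\YY_k$, and taking $\zeta_\alpha=0$ gives
\[\int_U\sum_\alpha\frac1{\alpha!}\,\eta_\alpha\big(h(\tilde s^\alpha)\big)\,\mathrm dx\,\mathrm dy=0 .\]
As $h$ is arbitrary, $\sum_\alpha\tilde s^\alpha\otimes\eta_\alpha/\alpha!$ vanishes on $U$. By $(*)$ and Corollary \ref{cor:petri}, all $\eta_\alpha$ vanish on $U$. By unique continuation they vanish on $\Sigma^\circ$. By continuity they annihilate all flat forms.

It remains to exclude contributions supported on $\Gamma$ or at the marked points. Given a smooth form $f$ and $w\in W_{r-k}$, insert the section $\zeta$ of Lemma \ref{lem:borel} into \eqref{eq:ann}. This yields $\langle\eta_\alpha,f\rangle+\psi_\alpha(w)=0$. Hence $\eta_\alpha=0$ and $\psi_\alpha=0$.
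\end{proof}

\begin{prop}\label{prop:subm}
At the given family and source, the image of the differential of $F$ contains the tangent space of $Z_J$.
\end{prop}

\begin{proof}
The source can be moved freely. So it suffices to obtain the space $V$ of vectors tangent to $Z_J$ with fixed source. By Section \ref{sec:cauchy}, such a vector consists of a variation of the jet of $\tau_t$ and a variation of the Cauchy data. Let $V_k\subset V$ consist of the variations that contain no monomial of degree less than $k$ in $t$. Then $V_0=V$, $V_{r+1}=0$, and
\[V_k/V_{k+1}=\bigoplus_{|\alpha|=k}t^\alpha\big(T_\tau\TT\oplus W_{r-k}\big).\]
It is enough to represent each element $(\sigma_\alpha,w_\alpha)_\alpha$ of this quotient by a vector of $V_k$ in the image of the differential.

Proposition \ref{prop:linear} with $f_\alpha=-\bD(\sigma_\alpha,0)$ gives $Y\in\YY_k$ and sections $\zeta_\alpha$ with
\begin{equation}\label{eq:graded}
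\bD(\sigma_\alpha,\zeta_\alpha)+Y_\alpha\circ Tu\circ\rmi=0,\qquad[\zeta_\alpha]_{r-k}=w_\alpha .
\end{equation}
In the chart, the family is a map $b\co(\R^d,0)\ra\Omega$. Vary $J$ in the direction $Y$, and vary $b$ in the direction of a polynomial $\beta(t)$. The resulting variation $(\sigma(t),\zeta(t))$ of $(\tau_t,u_t)$ is smooth in $t$ and solves
\[\bD_t\big(\sigma(t),\zeta(t)\big)+Y\big(\lambda(\tau_t),u_t\big)\circ Tu_t\circ\rmi_{\tau_t}=0 ,\]
where $\bD_t$ is the linearization at $(\tau_t,u_t)$. Identify the bundle pairs for different $t$ and expand in $t$. Adding a monomial to $\beta$ adds $t^\alpha\kappa$ to the solution, up to higher order, and $\kappa\in\ker\bD$ is arbitrary.

If the lowest order terms of the solution have degree less than $k$, their coefficients lie in $\ker\bD$. So we can remove them one degree after another. Then the coefficients of degree $k$ solve the first equation in \eqref{eq:graded}. They differ from $(\sigma_\alpha,\zeta_\alpha)$ by elements of $\ker\bD$, which we remove as well.

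Since $Y$ vanishes near the targets, the resulting variation of $F$ is tangent to $Z_J$. It lies in $V_k$ and represents $(\sigma_\alpha,w_\alpha)_\alpha$.
\end{proof}

\subsection{Generic choices}

Proposition \ref{prop:subm} is available only for $J\in\JJ_P$. We therefore use the parametric transversality lemma in the following form.

\begin{lem}\label{lem:sard}
All $J\in\VV$ outside a meagre set have the following property. If $F$ is transverse to $\RR$ at $(x,J)$, then $F(\cdot,J)$ is transverse to $\RR$ at $x$.
\end{lem}

\begin{proof}
Call $(x,J)$ bad if it violates the implication. Near a bad point, $F^{-1}(\RR)$ is the zero set of $g\circ F$, where $g$ is a submersion that locally defines $\RR$. There is a finite-dimensional subspace $\YY$ of the model space of $\JJ$ such that the differential of $g\circ F$, restricted to $TX\oplus\YY$, is onto on an open neighbourhood of the point. Inside it choose a neighbourhood $K\times\VV'$ with $K$ compact and $\VV'$ closed.

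The bad points in $K\times\VV'$ form a closed set. Its projection to $\JJ$ is closed, since $K$ is compact. By Sard's theorem the projection meets each translate of $\YY$ in a set of measure zero. So it is nowhere dense. Countably many sets $K\times\VV'$ cover all bad points.
\end{proof}

\begin{thm}\label{thm:main}
Let $\RR$ be a holomorphic jet relation. For generic $J\in\JJ$ all curves in $\UU_J$ are regular, and $j^r\co\FF_J\times\SS\ra Z_J$ is transverse to $R_J$. The part of the preimage that belongs to the class $A$ is a manifold of dimension
\[
\binom{d+r}{d}\big(\mu(A)+n\chi(\Sigma)+\dim\TT\big)+\|\bfm\|-\codim\RR .
\]
\end{thm}

\begin{proof}
Intersect $\JJ_P$ with the residual set of (a), and remove the meagre sets of Lemma \ref{lem:sard} for countably many charts. Let $J$ lie in the remaining set. Since $\RR$ is transverse to $Z_J$, Proposition \ref{prop:subm} shows that $F$ is transverse to $\RR$ at all points that correspond to $\FF_J\times\SS$. Hence so is $F(\cdot,J)$. The dimension follows from (a), because there are $\binom{d+r}d$ monomials of degree at most $r$ in $d$ variables.
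\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relations for evaluation maps}

In this section $n\geq2$.

\subsection{Generic singularities}\label{sec:ev}

Let $\Sigma$ be connected. Let $\MM_\bfm$ be the moduli space of unparametrized marked curves in the class $A$ that have an injective point mapped into $O$. The complex structure on $\Sigma$ and the parameter $\lambda\in\Lambda$ are free. There is the {\bf evaluation map}
\[\ev\co\MM_\bfm\lra\Lambda\times M^{m_0}\times L^{m_1}.\]

We recall the smooth structure of $\MM_\bfm$, cf.\ \cite[Chapter 4]{lect}. Let $\TT$ be the product of $\Lambda$ with a Teichm\"uller slice; countably many slices suffice. At a regular curve choose a family $(\tau_t,u_t)$ whose derivative at $0$ is an isomorphism onto a complement of the infinitesimal automorphisms in $\ker\bD$. It has
\[d=\mu(A)+(n-3)\chi(\Sigma)+\dim\Lambda\]
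parameters, and $(t,\bfz)\mapsto[\tau_t,u_t,\bfz]$ is a local parametrization of $\MM_\bfm$. The infinitesimal automorphisms are the elements $(\sigma,Tu(\vartheta))$ of $\ker\bD$ for which $T\lambda(\sigma)=0$ and $\vartheta$ is a smooth vector field tangent to $\Gamma$.

So for generic $J$ the map $\ev$ goes from dimension $e=d+\|\bfm\|$ to dimension $p=\dim\Lambda+n\|\bfm\|$. Let $J^r(e,p)$ be the space of $r$-jets of germs $(\R^e,0)\ra(\R^p,0)$. The {\bf contact group} acts on it by coordinate changes in the source and by multiplication with invertible matrix valued functions. An invariant submanifold $Q\subset J^r(e,p)$ defines a subbundle of the jet bundle of any two manifolds of these dimensions. A map is {\bf transverse to $Q$} if its $r$-jet extension is transverse to that subbundle.

\begin{thm}\label{thm:ev}
Let $Q$ be a contact invariant submanifold. For generic $J$ the map $\ev$ is transverse to $Q$ at all immersed curves in $\MM_\bfm$.
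\end{thm}

\begin{proof}
Consider the open subset of $\Jet$ where each $f_a(0,\cdot)$ is immersed at $z_a$. Assign to a holomorphic jet the $r$-jet at $(0,\bfz)$ of
\[f(t,\bfz')=\big(\lambda(\tau_t),f_1(t,z_1'),\ldots,f_m(t,z_m')\big),\qquad\bfz'\in\SS.\]
In local coordinates, centred by translation, this is a map $\epsilon$ to $J^r(e,p)$. We claim that $\epsilon|_{Z_J}$ is transverse to every orbit of the contact group.

Let $\mathfrak m$ be the maximal ideal in the algebra of $r$-jets of functions of $(t,\bfz')$. Let $\mathfrak a\subset\mathfrak m$ be the ideal generated by the components of $f$. The tangent space of $J^r(e,p)$ is $\mathfrak m\otimes\R^p$, and that of the orbit contains $\mathfrak a\otimes\R^p$. Since $f(0,\cdot)$ is an immersion, $t_1,\ldots,t_d$ span $\mathfrak m$ modulo $\mathfrak a+\mathfrak m^2$. So the monomials $t^\alpha$ with $|\alpha|=k$ span $\mathfrak m^k$ modulo $\mathfrak a+\mathfrak m^{k+1}$.

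Let $|\alpha|=k\geq1$ and $v\in\R^p$. Vary the Cauchy data and the $\Lambda$-component of $\tau_t$ by the components of $t^\alpha v$. This varies $f$ by $t^\alpha v$ modulo $\mathfrak m^{k+1}$. Indeed, the terms produced by the Cauchy-Riemann equation have order at least $k$ in $t$ and are divisible by $y-y_a$. The claim follows by descending induction on $k$.

Hence $\RR=\epsilon^{-1}(Q)$ is a holomorphic jet relation. Let $J$ be generic for $\RR$, and let $u$ be immersed. A section of $(u^*TM,u^*TL)$ that is tangent to $u$ has the form $Tu(\vartheta)$ with $\vartheta$ smooth. Since $L$ is totally real, $\vartheta$ is tangent to $\Gamma$. So the family that parametrizes $\MM_\bfm$ is effective. By Theorem \ref{thm:main}, $\epsilon\circ j^r$ is transverse to $Q$ at the corresponding point $x_0\in\FF_J\times\SS$.

Each $x$ near $x_0$ determines a point $q(x)\in\MM_\bfm$ and the $r$-jet of a local parametrization at $q(x)$. Thus $\epsilon(j^r(x))$ is the $r$-jet of $\ev$ at $q(x)$, composed with a coordinate change that depends smoothly on $x$. Varying the coordinate change contributes only vectors tangent to $Q$. So $\ev$ is transverse to $Q$ at $q(x_0)$.
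\end{proof}

The Thom-Boardman manifolds are contact invariant \cite{mathertb}. If $(e,p)$ lies in the nice range, there are finitely many contact invariant submanifolds such that every map transverse to them has only stable germs \cite{mather}. The nice range contains all pairs with $p\leq5$.

\begin{cor}
For generic $J$, the restriction of $\ev$ to the immersed curves is transverse to all Thom-Boardman manifolds. In the nice dimensions its germ at each such point is stable.
\end{cor}

For $m=0$ this describes bifurcations. For example, if $\Lambda$ is an interval, then $\lambda$ is a Morse function on the space of these immersed curves, whatever their index.

\subsection{Ineffective families and singular curves}\label{sec:sing}

Recall that the linear maps $\R^e\ra\R^p$ with kernel of dimension $c$ form a manifold of codimension $c(p-e+c)$. We denote it by $Q_c\subset J^1(e,p)$.

\begin{prop}
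Let $\Lambda$ be a point and $d\geq1$. There are countably many relations with the following property. For every $J$ and every ineffective family through a regular curve in $\UU_J$, the jet extension map, defined on the $r$-jets of all families, fails to be transverse to one of them at this family.
\end{prop}

\begin{proof}
Take $m$ interior marked points. Let $\RR_{m,c}$ consist of the jets for which each $f_a(0,\cdot)$ is immersed at $z_a$, and for which the normal parts of the $\partial_tf_a(0,z_a)$ define a map $\R^d\ra\R^{(2n-2)m}$ with kernel of dimension $c\geq1$. The vectors $\partial_tf_a(0,z_a)$ are among the Cauchy data. So this is a relation of codimension at least $(2n-2)m-d+1$.

Suppose that the family is ineffective on some component. Every source that consists of immersed points of this component satisfies one of the $\RR_{m,c}$, and $c$ is constant on an open set of sources. There the derivative in the direction of $\SS$ is tangent to the relation. Transversality would bound the codimension by $\binom{d+r}d\dim\ker\bD$. This is false for large $m$.
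\end{proof}

The tangent vector in the next proof comes from the torsion of the normal sheaf of Ivashkovich and Shevchishin \cite{is}.

\begin{prop}\label{prop:sing}
In the setting of Section \ref{sec:ev}, let $u$ be a regular curve that is not immersed. If $(n-1)\|\bfm\|\geq2d$, then $\ev$ fails to be transverse to one of the $Q_c$ at some point over $u$.
\end{prop}

\begin{proof}
Let $z$ be a conformal coordinate centred at a critical point $z_0$, real along $\Gamma$ if $z_0\in\Gamma$. Choose a smooth vector field $\vartheta$ on $\Sigma\setminus\{z_0\}$ that is tangent to $\Gamma$ and equals $z^{-1}\partial_x$ near $z_0$.

We check that $Tu(\vartheta)$ is smooth. The operator $D$ annihilates $u_x$ and $Ju_x=u_y$, so its complex linear part annihilates $u_x$. That part has a smooth holomorphic frame near $z_0$; at a boundary point one first extends the coefficients across $\Gamma$. In such a frame $u_x$ is a holomorphic function $g$, smooth up to the boundary, with $g(0)=0$. Hence $g(z)/z=\int_0^1g'(sz)\,\mathrm ds$ is smooth.

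We have $D(Tu(\vartheta))=Tu\circ\bar\partial\vartheta$, where $\bar\partial$ is the Cauchy-Riemann operator of $T\Sigma$, normalized like $D$. The form $\bar\partial\vartheta$ vanishes near $z_0$. By the defining property of a Teichm\"uller slice, there are a vector $\sigma$ tangent to the slice and a smooth vector field $\vartheta'$ tangent to $\Gamma$ with
\[\bar\partial\vartheta'+\rmi\,\partial_\sigma\rmi=-\bar\partial\vartheta .\]
So $(\sigma,Tu(\vartheta+\vartheta'))$ lies in $\ker\bD$. Because of the pole it is not an infinitesimal automorphism.

For any source that avoids $z_0$, move the marked points with velocity $-(\vartheta+\vartheta')$. This gives a non-zero vector in the kernel of $T\ev$. On an open set of sources the kernel has constant dimension $c\geq1$. As in the previous proof, transversality to $Q_c$ would imply $\codim Q_c\leq d$. But
\[\codim Q_c>p-e\geq(n-1)\|\bfm\|-d\geq d .\qedhere\]
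\end{proof}

\subsection{Example}

Proposition \ref{prop:sing} is not vacuous for generic $J$. Let $u$ parametrize a cuspidal cubic in $\C P^2$, with critical point $z_0$. By the Euler sequence $u^*T\C P^2$ is a quotient of $\mathcal O(3)^{\oplus3}$. So $H^1\big(u^*T\C P^2(-2z_0)\big)=0$. Hence $u$ is regular, and the condition $T_{z_0}u=0$ is cut out transversely. It follows that somewhere injective non-immersed cubics exist for every $J$ close to the standard structure.

\subsection{Multiple covers}\label{sec:covers}

Let $\Lambda$ be a point and $\Sigma$ connected. A marked curve $(\tau,u,\bfz)$ is {\bf separated} if $u=v\circ\varphi$, where
\begin{itemize}
\item $v\co(\Sigma',\Gamma')\ra(M,L)$ is holomorphic on a compact connected surface and has an injective point that is mapped into $O$,
\item $\varphi\co\Sigma\ra\Sigma'$ is holomorphic and non-constant, with $\varphi^{-1}(\Gamma')=\Gamma$, and
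\item the points $\varphi(z_a)$ are pairwise distinct regular values of $\varphi$.
\end{itemize}
A relation is {\bf $\tau$-free} if, in coordinates as in Section \ref{sec:cauchy}, each $R_J$ is locally defined by conditions that do not involve the jet of $\tau_t$. This is automatic if the complex structure of $\Sigma$ is fixed, as in \cite{zehm}.

\begin{thm}\label{thm:covers}
Let $\RR$ be $\tau$-free. For generic $J$ the jet extension map is transverse to $R_J$ at all effective families through regular separated marked curves.
\end{thm}

\begin{proof}
We prove Proposition \ref{prop:linear} with $\bD(\sigma_\alpha,\zeta_\alpha)$ in place of $D\zeta_\alpha$, where the $\sigma_\alpha$ are additional unknowns. The proof of Proposition \ref{prop:subm} then gives all tangent vectors of $Z_J$ modulo variations of the jet of $\tau_t$. This suffices for a $\tau$-free relation, and Lemma \ref{lem:sard} applies as before.

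Let $(\eta_\alpha,\psi_\alpha)$ annihilate the image, so that \eqref{eq:ann} holds. It is enough to show $\psi_\alpha=0$. Then $\eta_\alpha$ annihilates the image of $\bD$, and it vanishes by regularity.

Remove from $\Int\Sigma'$ the critical values of $\varphi$, the critical points of $v$, and the points $\varphi(z_a)$. The rest is connected. Near each of its points, the sections $s_i=\pi\xi_{e_i}$ and $\eta_\alpha$ on the $l$-th sheet of $\varphi$ descend to solutions $s_{i,l}\in\KK$ and $\eta_{\alpha,l}\in\KK^\dagger$ for $v$. Put
\[\Theta=\sum_l\sum_{|\alpha|=k}\frac1{\alpha!}\,s_{\cdot,l}^\alpha\otimes\eta_{\alpha,l}\in\Sym^k\KK\otimes\KK^\dagger .\]
Apply Lemma \ref{lem:pert} to $v$ on a disc of injective points that is mapped into $O$. As before we get $P_k(\Theta)=0$ there, so $\Theta=0$ by Theorem \ref{thm:petri}. On an evenly covered disc, passing from solutions to their germs is injective, and hence it is injective on tensor products. So the zero set of $\Theta$ is open and closed, and $\Theta=0$ everywhere.

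Let $U$ be a small evenly covered disc or half-disc about $\varphi(z_a)$. Number the sheets so that the first contains $z_a$. The others contain no marked point. By $(*)$ the monomials $s_{\cdot,1}^\alpha$ are linearly independent in $\Sym^k\KK$. Apply dual linear forms to the equation $\Theta=0$ at one point. We obtain constants $c_{\alpha\beta l}$ such that
\[\eta_\alpha'=\eta_{\alpha,1}-\sum_{l\geq2}\sum_\beta c_{\alpha\beta l}\,\eta_{\beta,l}\]
vanishes near that point, and hence on $\Int U\setminus\{\varphi(z_a)\}$. As a linear form, $\eta'_\alpha$ therefore annihilates the flat forms supported in $U$. For $\zeta$ supported in $U$, equation \eqref{eq:ann} on the separate sheets gives
\[\langle\eta'_\alpha,D\zeta\rangle+\psi_\alpha\big([\zeta]_{r-k}\big)=0 ,\]
where the jet is taken on the first sheet. By the last assertion of Lemma \ref{lem:borel}, $\psi_\alpha$ vanishes on the summand of $z_a$.
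\end{proof}

\begin{cor}
Let $M$ be closed and $O=M$, and let $Q$ be a contact invariant submanifold. For generic $J$, all closed connected immersed curves with one marked point, multiple covers included, form a manifold in each class and genus. The evaluation map to $M$ is transverse to $Q$.
\end{cor}

\begin{proof}
Such a curve is an unbranched cover of a somewhere injective curve \cite[Section 2.5]{ms}. So it is separated for every position of the marked point. By \cite[Theorem B]{wendl}, for generic $J$ every unbranched cover of a closed somewhere injective curve is regular when the complex structure of the domain is allowed to vary. An automorphism of the marked curve is a deck transformation with a fixed point, so it is trivial. Hence the moduli space has local parametrizations as in Section \ref{sec:ev}.

The relation $\epsilon^{-1}(Q)$ is $\tau$-free. To see this, replace $\tau_t$ by $\tau_t'$ and keep the Cauchy data. This replaces $f_a(t,z)$ by $f_a(t,g_a(t,z))$, where $g_a(t,\cdot)$ is the $(\rmi_{\tau'_t},\rmi_{\tau_t})$-holomorphic jet that restricts to the identity on the arc $\{y=y_a\}$. That is a coordinate change in the source, so it preserves $Q$. The proof of Theorem \ref{thm:ev} now applies, with Theorem \ref{thm:covers} in place of Theorem \ref{thm:main}.
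\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
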